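\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cos}{Cos}

\begin{document}

\title[Radon inversion by a Gaussian integral]
{Radon inversion on real, complex and quaternionic Grassmannians
by a Gaussian integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\K=\mathbb R,\mathbb C,\mathbb H$ and $k<k'$, the Radon transform
averages a function of $k$-planes in $\K^n$ over the planes contained in
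a given $k'$-plane. If $k+k'\le n$, it is inverted on $L^p$ by a formula
of Grinberg--Rubin and Zhang, which involves fractional integration on the
cone of positive $k\times k$ matrices. We derive this formula from the
factorization of one Gaussian integral. The proof uses no bi-Stiefel
decomposition, no Beta integral and no analytic continuation in the order
of integration.
\end{abstract}

\maketitle

\section{Introduction}

A classical way to invert a Radon transform, going back to Funk and Radon,
is to average it over the planes at a fixed distance from a point and to
solve the resulting Abel equation; see \cite{He}. Grinberg and Rubin
\cite{GR} carried this out for real Grassmannians, where the distance is a
matrix and the Abel integral becomes a G\aa{}rding--Gindikin integral.
Zhang \cite{Z} simplified their argument and extended it to complex and
quaternionic Grassmannians. Inversion formulas of other kinds were found
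later, for instance in \cite{SZ} and \cite{Ru}. The purpose of this note
is to give a short proof of the theorem of \cite{Z}. We first describe the
result and then compare the proofs.

Let $\K$ be $\mathbb R$, $\mathbb C$ or $\mathbb H$, put
$d=\dim_{\mathbb R}\K$, and write $G_{n,l}$ for the Grassmannian of
$l$-dimensional subspaces of $\K^n$. Throughout,
\[
1\le k<k',\qquad k+k'\le n,\qquad \alpha=\tfrac d2(k'-k).
\]
The Radon transform $\phi=\cR f$ of a function $f$ on $G_{n,k}$ assigns to
$\eta\in G_{n,k'}$ the mean of $f$ over the $k$-planes in $\eta$. If the
columns of $x$ are an orthonormal basis of $\xi\in G_{n,k}$, the position
of a subspace $\zeta$ relative to $\xi$ is measured by the matrix
\[
\Cos^2(\zeta,x)=x^*P_\zeta x,
\]
$P_\zeta$ being the orthogonal projection onto $\zeta$. Let
$(T_s\phi)(\xi)$ be the mean of $\phi$ over the planes for which this
matrix is unitarily conjugate to $s$. The result, Theorem \ref{main}
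below, is that for $f\in L^p$, $1\le p<\infty$, and $m>\frac d2(k'-1)$,
\[
f=c\lim_{s\to I}\Delta(\partial_s)^m I^{m-\alpha}
\Big[\Delta(s)^{\frac d2(k'-k+1)-1}\,T_s\phi\Big].
\]
Here $\Delta$ is the determinant, $I^\lambda$ is the
G\aa{}rding--Gindikin integral and $c$ is an explicit constant. This is
\cite[Theorem 4.6]{Z}, with its normalization corrected (see Remark
\ref{const}); the real case is \cite[Theorem 1.2]{GR}.

The proof rests on Proposition \ref{gauss}. The Laplace transform in $s$
of the expression in brackets, naturally extended to the whole cone, is a
Gaussian integral over $k'\times k$ matrices. Unitary invariance of the
Gaussian removes the average that defines $\cR$. The last $k'-k$ rows then
split off and contribute the factor $\Delta^{-\alpha}$, which is exactly
the factor that $\Delta(\partial)^mI^{m-\alpha}$ cancels.

The closest earlier argument is that of \cite[Proposition 3.5]{Z}, and
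the idea of computing an integral over $k'\times k$ matrices in two ways
is taken from there. The weight used there is a power of
$\Delta(r-z^*z)$, which leads to Beta integrals and to separate cases
$k'\ge 2k$ and $k'<2k$. The Gaussian weight avoids both. Three other
parts of the proof in \cite{Z} also disappear. The bi-Stiefel
decomposition, which serves there to prove integrability, is replaced by
the fact that $T_s$ is a contraction. The second mean value operator, on
the Stiefel manifold, and the block matrix computations relating it to the
first are replaced by Lemma \ref{orbit}, which lets the same operator
$T_s$ act on $f$ and on $\phi$. Finally, uniqueness of the Laplace
transform takes the place of the weighted estimates for $I^\lambda$ and of
the analytic continuation of Riesz distributions. Apart from standard
linear algebra and analysis we quote only the Gamma integral
\eqref{gamma}, which already enters the definition of $I^\lambda$.

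The simplification lies in the route, and the individual ingredients have
precedents. For $\K=\mathbb R$, Proposition \ref{gauss} is the Laplace
transform of a formula of Ournycheva and Rubin \cite{OR} for the dual
Radon transform of radial functions on matrix space. Ournycheva \cite{O},
following \cite{GR}, computes the Radon transform of zonal functions on
real Grassmannians, in a range which in our situation is $k'\ge 2k$. She
starts from an average like \eqref{zonal} below and evaluates it by the
bi-Stiefel decomposition; she also uses the Laplace transform to identify
fractional integrals. Gaussian integrals of the kind used in Section 3 are
familiar from the theory of the Wishart distribution \cite{Mu}, and
related ones are applied to cosine transforms in \cite{Ru}.

\section{Laplace transform and fractional integration on the cone}

This section sets up the notation and solves the Abel equation in the
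form in which it will arise. A general reference is \cite{FK}.

We write $M_{l,k}$ for the $l\times k$ matrices over $\K$, acting on
column vectors with scalars on the right, and $z^*$ for the conjugate
transpose. Let $\cA$ be the real vector space of self-adjoint
$k\times k$ matrices, with inner product
$\ip st=\operatorname{Re}\tr(st)$ and Euclidean measure $ds$. Its
dimension $N$ satisfies $N/k=1+\frac d2(k-1)$. Each $s\in\cA$ is unitarily
diagonalizable, and the product $\Delta(s)$ of its $k$ real eigenvalues
is a polynomial in $s$. The Cayley type operator $\Delta(\partial)$ is the
constant coefficient operator with
$\Delta(\partial_s)e^{\ip st}=\Delta(t)e^{\ip st}$. Let $\Omega$ be the
cone of positive definite matrices, $I=I_k$ the identity,
$(0,s)=\Omega\cap(s-\Omega)$, and $[0,I]=\{s:0\le s\le I\}$.

The Laplace transform of a measure $\mu$ on $\cA$ is
\[
\cL\mu(t)=\int_{\cA}e^{-\ip st}\,d\mu(s),\qquad t\in\Omega,
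\]
and a function $u$ is identified with the measure $u\,ds$. By Fubini's
theorem $\cL$ takes convolutions to products. We shall use the usual
\emph{uniqueness property}: two measures whose Laplace integrals converge
absolutely and agree on $\Omega$ are equal. Indeed, the integrals are
holomorphic on $\Omega+i\cA$, so they agree on $I+i\cA$, where they are
the Fourier transforms of the two measures multiplied by $e^{-\tr s}$.

For $\lambda>\frac d2(k-1)$ put
\[
\gamma_\lambda(s)=\frac{\Delta(s)^{\lambda-N/k}}{\Gamma_\Omega(\lambda)}
\quad(s\in\Omega),\qquad
\Gamma_\Omega(\lambda)=(2\pi)^{\frac{N-k}2}
\prod_{j=0}^{k-1}\Gamma\big(\lambda-\tfrac d2j\big),
\]
and $\gamma_\lambda=0$ outside $\Omega$. Gindikin's Gamma integral
\cite[Section VII.1]{FK} states that
\begin{equation}\label{gamma}
\cL\gamma_\lambda(t)=\Delta(t)^{-\lambda},\qquad t\in\Omega .
\end{equation}
In particular $\gamma_\lambda$ is locally integrable on $\cA$. The
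G\aa{}rding--Gindikin integral of a function $u$ vanishing outside
$\Omega$ is
\begin{equation}\label{GG}
(I^\lambda u)(s)=(\gamma_\lambda*u)(s)
=\int_{(0,s)}\gamma_\lambda(s-r)\,u(r)\,dr .
\end{equation}
Its restriction to $(0,I)$ depends only on the restriction of $u$ to
$(0,I)$.

\begin{lemma}\label{abel}
Let $u,u_0\ge0$ be Borel functions vanishing outside $\Omega$ such that
\[
\cL u=\Delta^{-\alpha}\cL u_0<\infty\quad\text{on }\Omega,
\]
and let $m>\frac d2(k'-1)$ be an integer. Then $I^{m-\alpha}u$ is locally
integrable, and $\Delta(\partial)^mI^{m-\alpha}u=u_0$ as distributions on
$\cA$.
\end{lemma}

\begin{proof}
Since $m-\alpha>\frac d2(k-1)$, the function $w=I^{m-\alpha}u$ is defined,
and $\cL w=\Delta^{-m}\cL u_0<\infty$ by \eqref{gamma}. So $w$ is locally
integrable. For $\chi\in C_0^\infty(\cA)$, integration by parts gives
$\cL(\Delta(\partial)^m\chi)=\Delta^m\cL\chi$. The continuous functions
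$w*\Delta(\partial)^m\chi$ and $u_0*\chi$ therefore have the same
absolutely convergent Laplace transform, and so they coincide. Thus
$(\Delta(\partial)^mw-u_0)*\chi=0$ for every $\chi$, which is the
assertion.
\end{proof}

\section{Gram matrices and Gaussian integrals}

We now prove the integral formula on which the inversion rests. Let
$S_{l,k}=\{v\in M_{l,k}:v^*v=I\}$ be the Stiefel manifold and
$U(l)=S_{l,l}$ the unitary group over $\K$. Compact groups and their
homogeneous spaces carry their invariant probability measures.
Nonnegative functions are allowed to take the value $+\infty$. We begin
with a standard fact.

\begin{lemma}\label{gram}
Let $V,V'$ be inner product spaces over $\K$ of the same finite dimension.
If linear maps $z:\K^k\to V$ and $w:\K^k\to V'$ have the same Gram matrix,
$z^*z=w^*w$, then $w=\tau z$ for a unitary map $\tau:V\to V'$.
\end{lemma}

\begin{proof}
The rule $za\mapsto wa$ is a well-defined isometry between the ranges.
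Extend it by any isometry between their orthogonal complements.
\end{proof}

Normalize the Lebesgue measure $dz$ on $M_{l,k}$ by
$\int e^{-\tr z^*z}dz=1$. Then for every $l\ge1$
\begin{equation}\label{g1}
\int_{M_{l,k}}e^{-\ip{z^*z}t}\,dz=\Delta(t)^{-dl/2},\qquad t\in\Omega .
\end{equation}
Indeed, a substitution $z\mapsto zu$ with $u\in U(k)$ reduces this to
$t=\diag(t_1,\dots,t_k)$, and then the $j$th column of $z$ contributes
$t_j^{-dl/2}$. If $l\ge k$, we may compare \eqref{g1} with \eqref{gamma}.
By the uniqueness property, the image of $dz$ under $z\mapsto z^*z$ is
$\gamma_{dl/2}\,ds$. Hence, for Borel functions $h\ge0$ on
$\overline\Omega$,
\begin{equation}\label{g2}
\cL(h\gamma_{dl/2})(t)=\int_{M_{l,k}}h(z^*z)\,e^{-\ip{z^*z}t}\,dz,
\qquad l\ge k .
\end{equation}

Put
\[
v_0=\begin{bmatrix}I\\0\end{bmatrix}\in S_{k',k},\qquad
Q=v_0v_0^*=\diag(I,0).
\]
Given a Borel function $F\ge0$ on $\overline\Omega$, define $H$ on
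$\overline\Omega$ by
\begin{equation}\label{H}
H(z^*z)=\int_{U(k')}F(z^*\tau Q\tau^*z)\,d\tau,\qquad z\in M_{k',k}.
\end{equation}
The integral depends only on $z^*z$, by Lemma \ref{gram} and the
invariance of $d\tau$. Taking $z=v_0s^{1/2}$ shows that $H(s)$ is defined
for all $s\ge0$ and is a Borel function of $s$.

\begin{proposition}\label{gauss}
On $\Omega$ we have
$\cL(H\gamma_{dk'/2})=\Delta^{-\alpha}\,\cL(F\gamma_{dk/2})$.
\end{proposition}

\begin{proof}
By \eqref{g2} and \eqref{H},
\[
\cL(H\gamma_{dk'/2})(t)
=\int_{U(k')}\int_{M_{k',k}}F(z^*\tau Q\tau^*z)\,e^{-\ip{z^*z}t}\,dz\,d\tau .
\]
The substitution $z\mapsto\tau z$ removes $\tau$ from the inner integral.
Let $z_1$ consist of the first $k$ rows of $z$ and $z_2$ of the remaining
ones. Then $z^*Qz=z_1^*z_1$ and $z^*z=z_1^*z_1+z_2^*z_2$, so the integral
equals
\[
\int_{M_{k,k}}F(z_1^*z_1)\,e^{-\ip{z_1^*z_1}t}\,dz_1
\int_{M_{k'-k,k}}e^{-\ip{z_2^*z_2}t}\,dz_2 .
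\]
The first factor is $\cL(F\gamma_{dk/2})(t)$ by \eqref{g2}, and the second
is $\Delta(t)^{-\alpha}$ by \eqref{g1}.
\end{proof}

\section{Mean values and the inversion formula}

It remains to see that the mean values of $f$ and of $\cR f$ are related
by \eqref{H}.

For $y\in S_{n,l}$ let $\{y\}\in G_{n,l}$ be the span of its columns, so
that $P_{\{y\}}=yy^*$. The Radon transform is
\begin{equation}\label{R}
(\cR f)(\{y\})=\int_{U(k')}f(\{y\tau v_0\})\,d\tau,\qquad y\in S_{n,k'} .
\end{equation}
Let $G=U(n)$, let $x_0\in S_{n,k}$ consist of the first $k$ coordinate
vectors, and let $K=U(k)\times U(n-k)$ be the stabilizer of
$\xi_0=\{x_0\}$.

\begin{lemma}\label{orbit}
If $\zeta,\zeta'\in G_{n,l}$ and $\Cos^2(\zeta,x_0)=\Cos^2(\zeta',x_0)$,
then $\zeta'=\rho\zeta$ for some $\rho\in K$.
\end{lemma}

\begin{proof}
Call the common value $s$. The maps $P_\zeta x_0$ and $P_{\zeta'}x_0$ have
Gram matrix $s$, while $P_{\zeta^\perp}x_0$ and $P_{\zeta'^\perp}x_0$ have
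Gram matrix $I-s$. Lemma \ref{gram} gives unitary maps $\zeta\to\zeta'$
and $\zeta^\perp\to\zeta'^\perp$ which match these components of $x_0$.
Their direct sum $\rho$ satisfies $\rho\zeta=\zeta'$ and $\rho x_0=x_0$.
\end{proof}

Let $l$ be $k$ or $k'$. Since $k+l\le n$, we can form, for $s\in[0,I]$,
the frame
\[
y_s=\begin{bmatrix}s^{1/2}&0\\0&I_{l-k}\\(I-s)^{1/2}&0\\0&0\end{bmatrix}
\in S_{n,l},
\]
with blocks of $k$, $l-k$, $k$ and $n-k-l$ rows. It satisfies
$\Cos^2(\{y_s\},x_0)=s$. For a function $\psi$ on $G_{n,l}$ and $g\in G$
define
\begin{equation}\label{T}
(T_s\psi)(g\xi_0)=\int_K\psi(g\rho\zeta)\,d\rho,\qquad
\zeta\in G_{n,l},\quad \Cos^2(\zeta,x_0)=s .
\end{equation}
The integral depends on $g$ only through $g\xi_0$, and by Lemma
\ref{orbit} it does not depend on the choice of $\zeta$. It is the
invariant mean of $\psi$ over the planes $\eta$ for which
$\Cos^2(\eta,gx_0)$ is $U(k)$-conjugate to $s$. For $l=k'$, therefore,
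$T_s$ is the operator denoted $\mathcal T_{s^{1/2}}$ in \cite{Z}. If
$\psi\ge0$ is Borel, the choice $\zeta=\{y_s\}$ shows that \eqref{T} is a
Borel function of $(s,g)$.

\begin{lemma}\label{mean}
Let $1\le p<\infty$. The operators $\cR$ and $T_s$ do not increase $L^p$
norms. For $\psi\in L^p(G_{n,l})$ the map $s\mapsto T_s\psi$ is continuous
from $[0,I]$ to $L^p(G_{n,k})$. If $l=k$, then $T_I\psi=\psi$.
\end{lemma}

\begin{proof}
By Jensen's inequality and the invariance of $dg$,
\[
\|T_s\psi\|_p^p\le\int_K\int_G|\psi(g\rho\zeta)|^p\,dg\,d\rho=\|\psi\|_p^p,
\]
and the same argument applies to \eqref{R}. If $\psi$ is continuous, then
$(g,s)\mapsto\psi(\{gy_s\})$ is uniformly continuous, so
$s\mapsto T_s\psi$ is continuous in the supremum norm. Continuity for
$\psi\in L^p$ follows by density and the bound just proved. Finally, if
$l=k$ then $\{y_I\}=\xi_0$, which is fixed by $K$.
\end{proof}

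\begin{theorem}\label{main}
Let $\K=\mathbb R,\mathbb C$ or $\mathbb H$, $1\le k<k'\le n-1$,
$k+k'\le n$ and $1\le p<\infty$. For $f\in L^p(G_{n,k})$ and $\phi=\cR f$
put
\[
\Phi(s,\xi)=\Delta(s)^{\frac d2(k'-k+1)-1}(T_s\phi)(\xi),\qquad
c=\frac{\Gamma_\Omega(dk/2)}{\Gamma_\Omega(dk'/2)} .
\]
Then for every integer $m>\frac d2(k'-1)$,
\begin{equation}\label{id}
c\,\Delta(\partial_s)^mI^{m-\frac d2(k'-k)}\Phi=\Delta(s)^{\frac d2-1}\,T_sf
\end{equation}
in the sense of distributions on $(0,I)$, both for almost every fixed
$\xi$ and as distributions with values in $L^p(G_{n,k})$. The left side is
thus a continuous $L^p$-valued function of $s\in(0,I)$, and
\begin{equation}\label{inv}
f=c\lim_{s\to I}\Delta(\partial_s)^mI^{m-\frac d2(k'-k)}\Phi
\qquad\text{in }L^p(G_{n,k}).
\end{equation}
\end{theorem}

\begin{proof}
By linearity we may take $f$ nonnegative and Borel. Fix $\xi=g\xi_0$. Put
$F(s)=(T_sf)(\xi)$ on $[0,I]$ and $F=0$ elsewhere, and let $H$ be given by
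\eqref{H}.

For $s\in[0,I]$ take $y=y_s\in S_{n,k'}$ and $z=y^*x_0$. Then $z^*z=s$ and
$\Cos^2(\{y\tau v_0\},x_0)=z^*\tau Q\tau^*z$ for $\tau\in U(k')$. Using
\eqref{R}, and \eqref{T} first with $l=k'$ and then with $l=k$, we get
\begin{equation}\label{zonal}
\begin{split}
(T_s\phi)(\xi)&=\int_{U(k')}\int_Kf(g\rho\{y\tau v_0\})\,d\rho\,d\tau\\
&=\int_{U(k')}F(z^*\tau Q\tau^*z)\,d\tau=H(s).
\end{split}
\end{equation}
So the functions $u=H\gamma_{dk'/2}$ and $u_0=F\gamma_{dk/2}$ are given on
$(0,I)$ by
\begin{equation}\label{uu}
u(s)=\frac{\Phi(s,\xi)}{\Gamma_\Omega(dk'/2)},\qquad
u_0(s)=\frac{\Delta(s)^{\frac d2-1}(T_sf)(\xi)}{\Gamma_\Omega(dk/2)} .
\end{equation}
By Lemma \ref{mean},
\[
\int_{G_{n,k}}\int_{[0,I]}(T_sf)(\xi)\,\gamma_{dk/2}(s)\,ds\,d\xi
\le\|f\|_1\int_{[0,I]}\gamma_{dk/2}(s)\,ds<\infty .
\]
Hence for almost every $\xi$ the function $u_0$, which has compact
support, is integrable. For such $\xi$, Proposition \ref{gauss} gives
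$\cL u=\Delta^{-\alpha}\cL u_0<\infty$, and Lemma \ref{abel} gives
$\Delta(\partial)^mI^{m-\alpha}u=u_0$. By \eqref{GG} and \eqref{uu}, the
restriction of this identity to $(0,I)$ is \eqref{id} at $\xi$.

The exponent of $\Delta$ in $\Phi$ is nonnegative, so by Lemma \ref{mean}
$\Phi$ is a bounded continuous $L^p$-valued function on $(0,I)$. Thus
$I^{m-\alpha}\Phi$ converges as a Bochner integral in $L^p$ and is bounded
on $(0,I)$. The pairings of the two sides of \eqref{id} with a test
function are then Bochner integrals in $L^p$. By Fubini's theorem they can
be computed at almost every $\xi$, so they are equal. Finally,
$\Delta(s)^{\frac d2-1}T_sf$ is continuous in $s\in(0,I)$ and tends to $f$
in $L^p$ as $s\to I$, again by Lemma \ref{mean}. This proves \eqref{inv}.
\end{proof}

\begin{remark}\label{const}
In the arXiv version of \cite{Z}, Theorem 4.6 is printed without the
factor $c$; the constant $C_3$ of Proposition 4.4 there is dropped in the
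last step. The factor is needed. For $\K=\mathbb C$, $k=1$, $k'=3$, $n=5$
and $f=1$ we have $\Phi=s^2$ and $\partial_s^mI^{m-2}\Phi=2$, while
$c=\frac12$. For $\K=\mathbb R$ our constant agrees with that of
\cite{GR}.
\end{remark}

\begin{remark}
Two complements, known from \cite{GR} in the real case, follow from the
same proof. If $f$ is continuous, the limit in \eqref{inv} is uniform, by
the proof of Lemma \ref{mean}. If $\alpha$ is an integer, as it always is
over $\mathbb C$ and $\mathbb H$, the proof of Lemma \ref{abel} applies
with $m=\alpha$ and $w=u$. This gives the local formula
$f=c\lim_{s\to I}\Delta(\partial_s)^\alpha\Phi$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{FK} J. Faraut and A. Kor\'anyi,
\emph{Analysis on symmetric cones}, Oxford University Press, 1994.

\bibitem{GR} E. L. Grinberg and B. Rubin,
\emph{Radon inversion on Grassmannians via G\aa{}rding--Gindikin
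fractional integrals}, Ann. of Math. (2) \textbf{159} (2004), 783--817.

\bibitem{He} S. Helgason,
\emph{The Radon transform}, second ed., Birkh\"auser, Boston, 1999.

\bibitem{Mu} R. J. Muirhead,
\emph{Aspects of multivariate statistical theory}, Wiley, New York, 1982.

\bibitem{O} E. Ournycheva,
\emph{Erd\'elyi--Kober integrals on the cone of positive definite matrices
and Radon transforms on Grassmann manifolds}, arXiv:0806.2315.

\bibitem{OR} E. Ournycheva and B. Rubin,
\emph{The Radon transform of functions of matrix argument},
arXiv:math/0406573.

\bibitem{Ru} B. Rubin,
\emph{The $\lambda$-cosine transforms, differential operators, and Funk
transforms on Stiefel and Grassmann manifolds}, arXiv:2007.03790.

\bibitem{SZ} S. Sahi and G. Zhang,
\emph{The Capelli identity and Radon transform for Grassmannians},
arXiv:1511.04966.

\bibitem{Z} G. Zhang,
\emph{Radon transform on real, complex, and quaternionic Grassmannians},
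Duke Math. J. \textbf{138} (2007), 137--160. Statement numbers refer to
arXiv:math/0610927.

\end{thebibliography}

\end{document}
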